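\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Nats{{\mathbf N}}
\newcommand\Fb{{\mathbf F}}
\newcommand\Bc{{\mathcal B}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\End{{\mathrm{End}}}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\op{{\mathrm{op}}}
\newcommand\freeprod{\operatornamewithlimits{\raisebox{-0.4ex}{\Large$\ast$}}}

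\begin{document}

\title{Standard invariants in free products of II$_1$--factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykema proved that every standard lattice is the standard invariant of an inclusion between free products of suitable rescalings of an arbitrary II$_1$--factor $Q$. We find all families of rescalings with this property, and in particular the least number needed. More generally, a lattice occurs in $(\ast_iQ_i)*L(\Fb_\infty)$ whenever it has a trace preserving representation on $\bigoplus_iQ_i$. The converse holds for a class of factors $Q_i$ that includes all nonamenable separable factors with a Cartan subalgebra. For each countable field $K\subset\Reals$, we obtain a factor whose set of Jones indices is the part of the Jones spectrum lying in $K$. We also construct a separable factor with trivial fundamental group that has irreducible subfactors of every admissible index.
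\end{abstract}

\maketitle

\section{Introduction}

Every standard lattice $\Gc$ is the standard invariant of an inclusion of II$_1$--factors, by a theorem of Popa~\cite{P95}, and Popa and Shlyakhtenko~\cite{PS} showed that both factors can be taken to be $L(\Fb_\infty)$. Dykema~\cite{D} found positive numbers $s_j$ and $t_i$, depending only on $\Gc$, such that for every II$_1$--factor $Q$ there is an inclusion $N\subset M$ with standard invariant $\Gc$ and
\begin{equation}\label{eq:main}
M\cong\Big(\freeprod_{j\in J}Q_{s_j}\Big)*L(\Fb_\infty),\qquad
N\cong\Big(\freeprod_{i\in I}Q_{t_i}\Big)*L(\Fb_\infty).
\end{equation}
He deduced that $Q^{*\infty}=Q*Q*\cdots$ realizes every standard lattice if the fundamental group $\Fc(Q)$ is $\Reals_+^*$. His rescalings are read off from the principal graphs. This result, like the later constructions in~\cite{GJS,BHP,GY}, is an existence theorem. It does not decide which lattices occur in a given free product.

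In this paper we give a necessary and sufficient condition. We show (Theorem~\ref{thm:rescale}) that the numbers $s_j$, $t_i$ work for every $Q$ \emph{if and only if} $\Gc$ has a weighted module with weights $1/s_j$, $1/t_i$. In planar language, such a module is an embedding of $\Gc$ into the planar algebra of a weighted bipartite graph. Dykema's theorem is the case of the regular module, which has infinitely many vertices when $\Gc$ has infinite depth. Other modules can be much smaller. For example, a single rescaling suffices in $M$ for the Temperley--Lieb--Jones lattice of any integer index, whereas infinitely many are necessary when the index is not an algebraic integer.

This follows from a theorem about arbitrary families of II$_1$--factors (Theorem~\ref{thm:main}). If $\Gc$ has a trace preserving representation, not necessarily full, by bimodules over $\bigoplus_jQ_j$, then $\Gc$ is the standard invariant of a subfactor of
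\[
\Big(\freeprod_{j\in J}Q_j\Big)*L(\Fb_\infty).
\]
The converse holds if the $Q_j$ are freely rigid (Definition~\ref{def:rigid}), for instance if they are nonamenable and separable and have Cartan subalgebras.

We give three applications. First (Theorem~\ref{thm:field}), for every countable field $K\subset\Reals$ there is a factor that realizes exactly the lattices whose even weights lie in $K$. Its set of indices of irreducible subfactors is $K\cap\mathcal J$, where
\[
\mathcal J=\{4\cos^2(\pi/n)\mid n\ge3\}\cup[4,\infty).
\]
Second (Theorem~\ref{thm:sharp}), neither hypothesis of Dykema's result on $Q^{*\infty}$ can be dropped. For freely rigid $Q$ the condition $\Fc(Q)=\Reals_+^*$ is necessary, and there is a $Q$ satisfying it for which no finite number of copies suffices. Third (Theorem~\ref{thm:trivial}), there is nevertheless a separable factor with \emph{trivial} fundamental group that has irreducible subfactors of every index in $\mathcal J$. Popa asks in~\cite[\S6.2]{P23} which sets of indices can occur, and for new factors attaining all of $\mathcal J$, as $L(\Fb_\infty)$ does~\cite{SU,PS}. For earlier computations of index sets, see~\cite{V08,DV,FR,CL}. The necessity of $\Fc(Q)=\Reals_+^*$ uses nonextremal lattices. We have not been able to decide whether a separable factor with $\Fc\ne\Reals_+^*$ can realize all extremal ones.

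Our construction adapts the amalgamated free products of~\cite{P95,PS}, and we identify the resulting factors using~\cite{D}. The use of free products to make an action outer also appears in~\cite{U}. The converse is a finite index version of the Kurosh type theorems of~\cite{Oz,IPP,I,HU}. Locating rigid subalgebras in order to control bimodules is the method of~\cite{V09,FR}.

Representations are defined in \S\ref{sec:rep}. Sufficiency is proved in \S\ref{sec:afp} and necessity in \S\ref{sec:bim}. The theorems described above are in \S\ref{sec:subf}.

\section{Representations}\label{sec:rep}

Index sets are countable and nonempty, and we abbreviate $L=L(\Fb_\infty)$. Standard lattices are not assumed to be extremal.

A \emph{weighted algebra} is a direct sum $B=\bigoplus_{i\in I}B(i)$, where each $B(i)$ is $\Cpx$ or a II$_1$--factor, with a trace $\Tr$ determined by weights $\beta_i=\Tr(p_i)\in(0,\infty)$. Here $p_i$ is the unit of $B(i)$. A single II$_1$--factor is given weight $1$ unless we say otherwise. For a right $B$--module $\Hc$, the algebra $\End_B(\Hc)$ has a canonical trace $\Tr$, and we put
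\[
\dim\Hc=\Tr(1)=\sum_i\beta_i\dim_{B(i)}(\Hc p_i).
\]
A $B$--$B'$ bimodule $H$ has \emph{constant dimension} $d\in(0,\infty)$ if $\dim(p_iH)=d\beta_i$ for all $i$. In this case $\Tr(x\otimes1)=d\,\Tr(x)$ for positive $x\in\End_B(\Hc)$. Hence there is a trace preserving conditional expectation $T\mapsto E_H(T)\otimes1$ of $\End_{B'}(\Hc\otimes_BH)$ onto $\End_B(\Hc)\otimes1$. It is characterized by
\begin{equation}\label{eq:E}
\Tr\big((x\otimes1)T\big)=d\,\Tr\big(xE_H(T)\big)
\end{equation}
for $x$ of trace class. If $\Hc$ is a bimodule, then $E_H$ takes bimodule maps to bimodule maps.

A \emph{system} $\Cc$ consists of a finite set of colours, a II$_1$--factor $R_a$ for each colour $a$, and nonzero classes $\Cc_{ab}$ of finite index $R_a$--$R_b$ bimodules. We require that these be closed under finite direct sums, subbimodules, conjugates and relative tensor products, and have countably many irreducibles up to isomorphism. Morphisms are all bimodule maps. We write $ZY$ for the relative tensor product, $\mathbf 1$ for a trivial bimodule, and $d(Z)$ for the right dimension. We say that $\Cc$ is \emph{realized} on II$_1$--factors $(P_a)$ if there is a fully faithful unitary $2$--functor from $\Cc$ to the bimodules over the $P_a$ that preserves $d$.

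A subfactor $N\subset M$ generates a system with $R_-=N$ and $R_+=M$. Its generator $X={}_NL^2(M)_M$ satisfies $d(X)=1$ and $d(\overline X)=[M:N]$. The system, together with $X$ and $d$, carries the same information as the standard invariant $\Gc$, and we denote it by $\Cc(\Gc)$. Let $\Cc_+(\Gc)$ be its one--colour system of $M$--$M$ bimodules. The numbers $d(Z)$, for irreducible $Z\in\Cc_+(\Gc)$, are the \emph{even weights} of $\Gc$. They are at least $1$ if $\Gc$ is extremal. We use two standard facts; see~\cite{B,Mu,CHJP}.
\begin{itemize}
\item[(S1)] $\Gc$ is the standard invariant of an inclusion $P_-\subset P_+$ if and only if $\Cc(\Gc)$ is realized on $(P_-,P_+)$.
\item[(S2)] $\Gc$ is the standard invariant of some subfactor of $P$ if and only if $\Cc_+(\Gc)$ is realized on $P$.
\end{itemize}
For (S2), recall that $\Cc(\Gc)$ is recovered from the Q--system $\overline XX$ in $\Cc_+(\Gc)$.

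\begin{defi}
A \emph{representation} of $\Cc$ on weighted algebras $(B_a)$ is a unitary $2$--functor $F$ from $\Cc$ to the bimodules over the $B_a$ such that, for nonzero $Z\in\Cc_{ab}$ and $Y\in\Cc_{bc}$,
\begin{itemize}
\item[(T1)] $F(Z)$ has constant dimension $d(Z)$;
\item[(T2)] $E_{F(Y)}(F(T))=F(E_Y(T))$ for all $T\in\End(ZY)$.
\end{itemize}
Here $F(ZY)$ is identified with $F(Z)\otimes_{B_b}F(Y)$. A \emph{weighted module} is a representation on commutative weighted algebras. Its \emph{vertices} are their minimal projections.
\end{defi}

A representation is faithful but need not be full. By~\eqref{eq:E}, a realization is a representation. One can form direct sums of representations, multiply all the weights by a constant, and tensor a weighted module with a II$_1$--factor. One can also replace a II$_1$ summand and its weight by
\begin{equation}\label{eq:morita}
(B(i),\beta_i)\ \longmapsto\ (B(i)_t,\,t\beta_i),
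\end{equation}
because this changes neither the category of right modules nor the traces on their endomorphism algebras.

\begin{examples}\label{ex}
(a) Fix a colour $o$. The \emph{regular module} has as vertices of colour $a$ the irreducibles $V\in\Cc_{oa}$, with weights $d(V)$, and $p_VF(Z)p_{V'}=\Hom(V',VZ)$. The endomorphism algebra of the right module $p_VF(Z)$ is $\End(VZ)$, with the same trace. So (T1) is the identity $d(VZ)=d(V)d(Z)$, and (T2) follows from $E_Y(1_V\otimes T)=1_V\otimes E_Y(T)$.

(b) Let $A$ be the multiplicity matrix of a bipartite graph, and let $\alpha,\beta$ be strictly positive vectors with
\begin{equation}\label{eq:graph}
A\beta=\alpha,\qquad A^t\alpha=\lambda\beta.
\end{equation}
Then the Temperley--Lieb--Jones lattice $\Gc_\lambda$ of index $\lambda$ has a weighted module in which $F(X)$ is the $\ell^2$--space of the edges, with weights $\alpha$ for the colour $-$ and $\beta$ for the colour $+$. This is the usual inclusion of Temperley--Lieb diagrams in a graph planar algebra~\cite{J}. The two cups are $\sum(\beta_j/\alpha_i)^{1/2}e\otimes\overline e$ and $\sum(\alpha_i/\beta_j)^{1/2}\overline e\otimes e$, where $e$ runs over the edges and joins $i$ to $j$. The expectations in (T2) are given by closing strings with these cups.

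(c) If $\Gc$ is a sublattice of the standard invariant of $N\subset M$, then $\Cc(\Gc)$ has an evident representation on $(N,M)$.
\end{examples}

\section{Amalgamated free products}\label{sec:afp}

In this section we turn a representation into a realization. If $\Nc$ is a type II factor with a given trace, $\Nc^{(1)}$ denotes the amplification of $\Nc$ whose unit has trace $1$. The following is~\cite[Proposition 2.1 and Corollary 2.2]{D}, combined with the rescaling formulas of~\cite{DR00,DR03}. When there is only one index $k$, it follows from those formulas alone.

\begin{lem}[Dykema]\label{lem:D}
Let $\Nc$ be a type II factor with $\Nc^{(1)}\cong\Nc^{(1)}*L$. Let $D\subset\Nc$ be a unital atomic abelian subalgebra whose minimal projections have finite traces $\gamma_k$. Let $S_k$ be II$_1$--factors, and identify $D$ with the center of $\bigoplus_kS_k$. Then the trace preserving amalgamated free product $\Nc*_D\bigoplus_kS_k$ is a factor, and
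\[
\Big(\Nc*_D\bigoplus_kS_k\Big)^{(1)}\cong\Nc^{(1)}*\freeprod_k\,(S_k)_{1/\gamma_k}.
\]
\end{lem}

\begin{prop}\label{prop:suff}
Suppose that $\Cc$ has a representation $F$ on weighted algebras $B_a=\bigoplus_{i\in I_a}B_a(i)$, with weights $\beta_{a,i}$, where every $B_a(i)$ is a II$_1$--factor. Then $\Cc$ is realized on the factors
\[
P_a=\Big(\freeprod_{i\in I_a}B_a(i)_{1/\beta_{a,i}}\Big)*L.
\]
\end{prop}

\begin{proof}
Fix a colour $o$ and a projection $p\in B_o$ of finite trace and central support $1$. Extend $F$ to countable direct sums of objects. For a nonzero countable direct sum $V$ of objects of $\Cc_{ob}$, put
\[
A(V)=\End(V),\qquad\Bc(V)=\End_{B_b}\big(pF(V)\big).
\]
Then $A(V)$ is an atomic type I algebra, and $F$ embeds it in $\Bc(V)$. A minimal projection corresponding to the irreducible $Z$ has trace $\Tr(p)d(Z)<\infty$. So there is a trace preserving expectation $E_V:\Bc(V)\to A(V)$. Define
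\[
\Mc(V)=(\Bc(V),E_V)*_{A(V)}\big(A(V)\otimes L,\ \mathrm{id}\otimes\tau\big).
\]
This algebra has a faithful normal semifinite trace extending that of $\Bc(V)$.

Let $V_b$ be the direct sum of one copy of each irreducible of $\Cc_{ob}$. Put $W_b=V_b\otimes\ell^2$ and $\Mc_b=\Mc(W_b)=\Mc(V_b)\otimes B(\ell^2)$.

\smallskip\noindent\emph{Step 1: $\Mc_b$ is a factor and $\Mc_b^{(1)}\cong P_b$.}
Write $\Bc=\Bc(V_b)$ and $D=A(V_b)$. The algebra $D$ is abelian. Fix a minimal projection $e\in D$, corresponding to an irreducible $Z$. Since $L^2(B_b)\subset F(\overline Z)\otimes F(Z)$, the right module $F(Z)$ is faithful. So is $pF(Z)$, because $p$ has central support $1$. Thus $e$ has central support $1$ in $\Bc$, and
\[
e\Bc e=\bigoplus_{j\in I_b}B_b(j)_{r_j}
\]
for some $r_j\in(0,\infty)$, where the unit of the $j$th summand has trace $\beta_{b,j}r_j$.

Let $\Nc=\Bc*_D\big(Le\oplus D(1-e)\big)$. Then $e\Nc e$ is generated by $e\Bc e$ and $Le$, which are free because $De=\Cpx e$. If $C$ is the center of $e\Bc e$, then
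\[
e\Nc e=e\Bc e*L=(C*L)*_Ce\Bc e,
\]
and $C*L\cong L$ by~\cite{D93}. Lemma~\ref{lem:D} and $\Fc(L)=\Reals_+^*$ show that $e\Nc e$ is a factor with
\[
(e\Nc e)^{(1)}\cong L*\freeprod_j\big(B_b(j)_{r_j}\big)_{1/(\beta_{b,j}r_j)}\cong P_b.
\]
As $e$ has central support $1$, the algebra $\Nc$ is a factor and $\Nc^{(1)}\cong P_b$. Since $L\cong L*L$, associativity of the free product gives $\Mc(V_b)\cong\Nc*_D(D\otimes L)$. A second application of Lemma~\ref{lem:D} finishes this step.

\smallskip\noindent\emph{Step 2: the functor.}
Let $0\ne Y\in\Cc_{bc}$. Since $pF(VY)=pF(V)\otimes F(Y)$, the map $x\mapsto x\otimes1$ embeds $\Bc(V)$ in $\Bc(VY)$ and $A(V)$ in $A(VY)$, multiplying the trace by $d(Y)$. By (T2) and normality, $E_{F(Y)}$ maps $A(VY)$ into $A(V)$. These four algebras therefore form a commuting square, that is,
\[
E_{VY}(x\otimes1)=E_V(x)\otimes1\qquad(x\in\Bc(V)).
\]
It follows that $\Bc(V)\otimes1$ and $(A(V)\otimes1)\otimes L$ are free over $A(V)\otimes1$ in $\Mc(VY)$. Hence $x\mapsto x\otimes1$ extends to a normal unital embedding $\Mc(V)\to\Mc(VY)$ that is the identity on $L$ and multiplies the trace by $d(Y)$.

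Every irreducible $Z\in\Cc_{oc}$ is contained in $Z\overline YY$, so there is a unitary bimodule map $u_Y:W_bY\to W_c$. We choose the canonical one when $Y=\mathbf 1$. Conjugation by $u_Y$ and $F(u_Y)$, together with the identity on $L$, gives an isomorphism $\Mc(W_bY)\to\Mc_c$. Define
\[
\rho_Y:\Mc_b\to\Mc_c,\qquad\rho_Y(x)=u_Y(x\otimes1)u_Y^*.
\]
For $T\in\Hom(Y,Y')$ and for composable $Y_1,Y_2$, put
\[
\rho(T)=u_{Y'}(1\otimes T)u_Y^*,\qquad
v_{Y_1,Y_2}=u_{Y_1Y_2}(u_{Y_1}^*\otimes1)u_{Y_2}^*.
\]
These lie in the algebras $A(W_c)$ and so commute with $L$. Thus the identities
\[
\rho(T)\rho_Y(x)=\rho_{Y'}(x)\rho(T),\qquad
v_{Y_1,Y_2}\,\rho_{Y_2}(\rho_{Y_1}(x))\,v_{Y_1,Y_2}^*=\rho_{Y_1Y_2}(x)
\]
hold for $x\in L$. They hold for $x\in\Bc(W_b)$ by the definitions, and hence for all $x\in\Mc_b$. Substituting the definitions also shows that $v$ is natural and that
\[
v_{Y_1Y_2,Y_3}\,\rho_{Y_3}(v_{Y_1,Y_2})=v_{Y_1,Y_2Y_3}\,v_{Y_2,Y_3}.
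\]
So $G(Y)={}_{\rho_Y}L^2(\Mc_c)$ is a faithful unitary $2$--functor. Choose projections $f_b\in\Mc_b$ of trace $1$. Cutting down by them is an equivalence onto the bimodules over the factors $f_b\Mc_bf_b\cong P_b$. It takes $G(Y)$ to $\rho_Y(f_b)L^2(\Mc_c)f_c$, which has right dimension $d(Y)$.

\smallskip\noindent\emph{Step 3: $G$ is full.}
Write $A=A(W_o)$. We first note that $L'\cap\Mc_o=A$. Indeed, by the description of the free product Hilbert space, $L^2(\Mc_o)\ominus L^2(A\otimes L)$ is contained in a multiple of the $L$--$L$ bimodule $L^2(L)\otimes L^2(L)$. So every $L$--central vector of $L^2(\Mc_o)$ lies in $L^2(A)$. Apply this to $Tf$, where $T\in L'\cap\Mc_o$ and $f\in A$ is a projection of finite trace, and let $f$ increase to $1$.

Let $Y\in\Cc_{oo}$ be irreducible and nontrivial. An element of $\Hom(\mathbf 1,G(Y))$ is an operator $T\in\Mc_o$ with $Tx=\rho_Y(x)T$ for all $x\in\Mc_o$. As $\rho_Y$ fixes $L$, we have $T\in A$. Let $e\in A$ be the projection onto a copy of $\mathbf 1$ in $W_o$. Then $\rho_Y(e)$ is the projection onto a copy of $Y$, so
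\[
Te=\rho_Y(e)Te\in\Hom(\mathbf 1,Y)=0.
\]
Hence $Txe=\rho_Y(x)Te=0$ for all $x$. Since $\Mc_o$ is a factor, $T=0$. We conclude that
\begin{equation}\label{eq:full}
\dim\Hom(\mathbf 1,G(Y))=\dim\Hom(\mathbf 1,Y)
\end{equation}
for all $Y\in\Cc_{oo}$.

A $2$--functor preserves conjugates. Frobenius reciprocity therefore carries \eqref{eq:full} from $Z'\overline Z$ to $\overline ZZ'$, for $Z,Z'\in\Cc_{ob}$. The inequality $\ge$ in~\eqref{eq:full} always holds, so equality passes to direct summands. Every $Y\in\Cc_{bb}$ is a summand of some $\overline Z(ZY)$. Thus \eqref{eq:full} holds in every colour, and Frobenius reciprocity shows that $G$ is full.
\end{proof}

\section{Bimodules of free products}\label{sec:bim}

We now go from realizations back to representations. Call a bimodule \emph{right finite} if it has finite right dimension.

\begin{defi}\label{def:rigid}
A nonamenable II$_1$--factor $Q$ with separable predual is \emph{freely rigid} if the following holds for all II$_1$--factors $M_1,M_2$ with separable predual. Every nonzero right finite $Q$--$(M_1*M_2)$ bimodule contains a nonzero right finite $Q$--$M_k$ subbimodule, for $k=1$ or $k=2$.
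\end{defi}

This property is preserved by rescaling. It holds for every nonamenable separable $Q$ with a Cartan subalgebra. To see this we use Vaes' theorem~\cite[Theorem A]{V14}, which extends one of Ioana~\cite{I}. It says that if $A$ is an amenable subalgebra of a corner of a tracial amalgamated free product $\Mc_1*_D\Mc_2$, then either $A$ intertwines into $D$, or the algebra generated by its normalizer intertwines into some $\Mc_k$, or that algebra is amenable relative to $D$. A right finite bimodule gives an embedding of $Q$ in a corner of this product, with $D=M_n(\Cpx)$ and $\Mc_k=D\otimes M_k$. Take for $A$ the Cartan subalgebra. The first and last alternatives are impossible, and the second gives the required subbimodule.

For II$_1$--factors $Q$ and $M$, a $Q$--$M$ bimodule is \emph{coarse} if it is contained in a multiple of $L^2(Q)\otimes L^2(M)$. We use the following standard facts.
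\begin{itemize}
\item[(C1)] A nonzero coarse bimodule is not right finite. The relative tensor product of any bimodule with a coarse one is coarse.
\item[(C2)] If $P=\ast_kM_k$, then $L^2(P)$ is coarse as an $M_k$--$M_l$ bimodule for $k\ne l$, and $L^2(P)\ominus L^2(M_k)$ is a coarse $M_k$--$M_k$ bimodule.
\item[(C3)] Let $M\subset P$. If a right finite $Q$--$P$ bimodule $H$ contains a nonzero right finite $Q$--$M$ subbimodule $\Kc$, then there is a nonzero bounded $Q$--$P$ bimodule map $\Kc\otimes_ML^2(P)\to H$.
\end{itemize}
The map in (C3) is Popa's intertwining partial isometry~\cite[Theorem 2.1]{P06b}.

\begin{lem}\label{lem:core}
Let $Q$ be freely rigid, let $P=\ast_kM_k$ be a free product of separable II$_1$--factors, and let $H$ be a right finite $Q$--$P$ bimodule. Let $H_k$ be the orthogonal complement in $H$ of the largest coarse $Q$--$M_k$ subbimodule. Then $\xi\otimes y\mapsto\xi y$ defines a unitary
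\[
\bigoplus_kH_k\otimes_{M_k}L^2(P)\longrightarrow H.
\]
In particular, $\sum_k\dim H_k=\dim H$.
\end{lem}

\begin{proof}
We claim that if $H\ne0$, then $H$ contains a nonzero right finite $Q$--$M_k$ subbimodule for some $k$. For a finite family this follows from the definition by induction. Suppose that the claim fails for an infinite family (compare~\cite[\S4]{HU}). Write $P=P_n*T_n$, where $P_n=M_1*\cdots*M_n$ and $T_n=\ast_{k>n}M_k$. By the finite case, $H$ has no nonzero right finite $Q$--$P_n$ subbimodule. By free rigidity and (C3), every nonzero $Q$--$P$ subbimodule of $H$ then has a nonzero subbimodule that embeds in some $\Kc\otimes_{T_n}L^2(P)$. By (C1) and (C2), $H$ is coarse as a $Q$--$P_n$ bimodule, for every $n$. Therefore
\[
\Big\|\sum x_ry_r^{\op}\Big\|_{B(H)}\le\Big\|\sum x_r\otimes y_r^{\op}\Big\|_{\min}
\]
for $x_r\in Q$ and $y_r\in\bigcup_nP_n$. Approximating $y\in P$ strongly by $E_{P_n}(y)$ extends this to all $y_r\in P$.

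By Arveson's theorem, the resulting representation of $Q\otimes_{\min}P^{\op}$ extends to a unital completely positive map on $B(L^2(Q))\otimes_{\min}P^{\op}$. Its multiplicative domain contains $1\otimes P^{\op}$, so it maps $B(L^2(Q))\otimes1$ into the II$_1$--factor $\End_P(H)$. Composing with the expectation onto $Q$ shows that $Q$ is injective. This contradiction proves the claim.

By the claim, (C3) and a maximality argument, $H$ is a direct sum of bimodules each of which embeds in some $\Kc\otimes_{M_k}L^2(P)$ with $\Kc$ right finite. By (C1) and (C2), the latter is coarse as a $Q$--$M_l$ bimodule for $l\ne k$. As a $Q$--$M_k$ bimodule it is the sum of $\Kc\otimes1$ and a coarse bimodule. Consequently each of its $Q$--$P$ endomorphisms preserves the generating subspace $\Kc\otimes1$, and each of its $Q$--$P$ subbimodules has the form $\Kc_0\otimes_{M_k}L^2(P)$. Thus
\[
H\cong\bigoplus_k\Kc_k\otimes_{M_k}L^2(P),\qquad\sum_k\dim\Kc_k=\dim H<\infty.
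\]
The same description of the coarse parts shows that $\Kc_k\otimes1$ corresponds to $H_k$.
\end{proof}

\begin{prop}\label{prop:nec}
For each colour $a$, let $P_a$ be the free product of a family $(Q_{a,i})_{i\in I_a}$ of freely rigid factors and, possibly, a copy of $L$. If $\Cc$ is realized on $(P_a)$, then it has a representation $F$ on the algebras $B_a=\bigoplus_iQ_{a,i}$, with all weights equal to $1$. The entries $F(Z)_{ij}=p_iF(Z)p_j$ have finite index, only finitely many in each row are nonzero, and $F(\overline Z)_{ji}\cong\overline{F(Z)_{ij}}$.
\end{prop}

\begin{proof}
Let $P,P',P''$ be factors of this form, with freely rigid components $Q_i$, $Q'_j$, $Q''_k$. For a finite index $P$--$P'$ bimodule $H$, let $H_{ij}$ be the orthogonal complement of its largest coarse $Q_i$--$Q'_j$ subbimodule. Put $F(H)=\bigoplus_{i,j}H_{ij}$, as an external direct sum. Bimodule maps preserve these subspaces, so $F$ is a $*$--functor. It suffices to show that $F$ is a representation, since we may then compose it with the given realization.

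Write $L$ as a free product of copies of the hyperfinite factor $R$. There is no nonzero right finite $Q_i$--$R$ bimodule, because $Q_i$ is nonamenable. So Lemma~\ref{lem:core} gives, for every $i$, a unitary of $Q_i$--$P'$ bimodules
\begin{equation}\label{eq:induce}
\bigoplus_jH_{ij}\otimes_{Q'_j}L^2(P')\cong H.
\end{equation}
This proves (T1). The definition of $H_{ij}$ is symmetric, so $(\overline H)_{ji}=\overline{H_{ij}}$. Hence the left dimension of $H_{ij}$ is at most that of $H$. The product of the two dimensions of a nonzero bimodule is at least $1$, and the right dimensions in a row are summable. So each row has only finitely many nonzero entries.

By (C2), $F(L^2(P))=\bigoplus_iL^2(Q_i)$. If $K$ is a finite index $P'$--$P''$ bimodule, then \eqref{eq:induce} gives $H\otimes_{P'}K\cong\bigoplus_jH_{ij}\otimes_{Q'_j}K$. As a $Q'_j$--$Q''_k$ bimodule, $K$ is the sum of $K_{jk}$ and a coarse bimodule. By (C1),
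\[
(H\otimes_{P'}K)_{ik}\cong\bigoplus_jH_{ij}\otimes_{Q'_j}K_{jk}.
\]
These unitaries send $\xi\otimes\eta$ to $\xi\otimes\eta$ for bounded vectors $\xi$, so they are natural and associative. Thus $F$ is a unitary $2$--functor.

To check (T2), fix $i$. A right module endomorphism $y$ of $p_iF(H)$ induces, through~\eqref{eq:induce}, an element $\widetilde y\in\End_{P'}(H)$ with the same trace. A bimodule endomorphism $S$ of $H$ is induced in this way by $p_iF(S)$. The same statements hold for $H\otimes K$. There $y\otimes1_{F(K)}$ induces $\widetilde y\otimes1_K$, since the two right module maps agree on a generating subspace. For a bimodule endomorphism $T$ of $H\otimes K$, we get
\begin{align*}
\Tr\big((y\otimes1)F(T)\big)&=\Tr\big((\widetilde y\otimes1)T\big)\\
&=d(K)\Tr\big(\widetilde yE_K(T)\big)=d(K)\Tr\big(yF(E_K(T))\big).
\end{align*}
Both sides of (T2) commute with every $p_i$, so (T2) follows from~\eqref{eq:E}.
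\end{proof}

\begin{cor}\label{cor:fund}
Let $P$ be a free product of freely rigid factors $Q_i$, and let $t\in\Fc(P)$. Then for every $i$ there is a $j$ with $Q_i\cong(Q_j)_t$.
\end{cor}

\begin{proof}
Let $H$ be an invertible $P$--$P$ bimodule of right dimension $t$. Then $\bigoplus_jH_{ij}\otimes\overline{H_{ij}}\cong L^2(Q_i)$. So exactly one $H_{ij}$ is nonzero. It is invertible, and by (T1) it has right dimension $t$.
\end{proof}

\section{Subfactors}\label{sec:subf}

Propositions~\ref{prop:suff} and~\ref{prop:nec}, together with (S1) and (S2), give the following theorem.

\begin{thm}\label{thm:main}
Let $\Gc$ be a standard lattice and let $(Q_{\pm,i})_{i\in I_\pm}$ be two families of II$_1$--factors. Put
\[
P_\pm=\Big(\freeprod_{i\in I_\pm}Q_{\pm,i}\Big)*L(\Fb_\infty),\qquad
B_\pm=\bigoplus_{i\in I_\pm}Q_{\pm,i},
\]
with all weights equal to $1$.
\begin{itemize}
\item[(A)] If $\Cc(\Gc)$ has a representation on $(B_-,B_+)$, then $\Gc$ is the standard invariant of an inclusion $P_-\subset P_+$.
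\item[(B)] If $\Cc_+(\Gc)$ has a representation on $B_+$, then $\Gc$ is the standard invariant of some subfactor of $P_+$.
\end{itemize}
If the factors $Q_{\pm,i}$ are freely rigid, the converses of \textup{(A)} and \textup{(B)} hold.
\end{thm}

\begin{remark}
A free product of infinitely many II$_1$--factors absorbs $L(\Fb_\infty)$ by~\cite{DR00}, and we use this below. For two or more factors, absorption is equivalent to the isomorphism of the free group factors~\cite{DR03}, which has been announced in~\cite{OA}. Granting that result, $L(\Fb_\infty)$ may be omitted whenever the family has at least two members, and the terms $L(\Fb_a)$ in the finite depth theorems of~\cite{D} agree with ours. None of our proofs uses~\cite{OA}.

Dykema's inclusions of free products with a given subfactor $N\subset M$ are also covered by (A). One takes the direct sum of the representation in Example~\ref{ex}(c) with copies of the regular module tensored with $Q$. This works for every sublattice of the standard invariant of $N\subset M$.
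\end{remark}

Vaes~\cite{V08} constructed a separable II$_1$--factor $Q^\circ$ all of whose finite index bimodules are multiples of $L^2(Q^\circ)$. It is a twisted crossed product by a generalized Bernoulli action. It is nonamenable and has a Cartan subalgebra, so it is freely rigid.

\begin{thm}\label{thm:rescale}
For a standard lattice $\Gc$ and positive numbers $(s_j)_{j\in J}$, $(t_i)_{i\in I}$, the following are equivalent.
\begin{itemize}
\item[(i)] For every II$_1$--factor $Q$, there is an inclusion $N\subset M$ with standard invariant $\Gc$ satisfying~\eqref{eq:main}.
\item[(ii)] There is such an inclusion for $Q=Q^\circ$.
\item[(iii)] $\Cc(\Gc)$ has a weighted module with weights $(1/s_j)_{j\in J}$ in colour $+$ and $(1/t_i)_{i\in I}$ in colour $-$.
\end{itemize}
The equivalence remains true if the isomorphism class of $N$ is left unspecified, $\Cc(\Gc)$ is replaced by $\Cc_+(\Gc)$, and the $t_i$ are omitted.
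\end{thm}

\begin{proof}
For (iii)$\Rightarrow$(i), tensor the module with $Q$ and apply Proposition~\ref{prop:suff}. The implication (i)$\Rightarrow$(ii) is trivial.

Assume (ii). By Proposition~\ref{prop:nec} and~\eqref{eq:morita}, $\Cc(\Gc)$ has a representation $F$ on $Q^\circ\otimes\ell^\infty(I)$ and $Q^\circ\otimes\ell^\infty(J)$, with weights $1/t_i$ and $1/s_j$. Its entries are finite index $Q^\circ$--$Q^\circ$ bimodules. Hence
\[
F(Z)_{ij}=L^2(Q^\circ)\otimes F_0(Z)_{ij},\qquad F_0(Z)_{ij}=\Hom\big(L^2(Q^\circ),F(Z)_{ij}\big).
\]
Every bimodule map between such entries is the identity on the first tensor factor. This applies to the maps $F(T)$ and to the unitaries $F(Z)\otimes F(Y)\to F(ZY)$. So $F_0$ is a unitary $2$--functor and $F$ is its tensor product with $Q^\circ$. The traces and expectations for $F$ restrict to those for $F_0$, which is therefore a weighted module. The proof of the last assertion is the same.
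\end{proof}

\begin{cor}
The least number $n(\Gc)$ of rescalings in $M$ that suffices for every $Q$ equals the least number of vertices of a weighted module of $\Cc_+(\Gc)$. We have $n(\Gc_\lambda)=1$ if $\lambda$ is an integer, and $n(\Gc)=\infty$ if the index of $\Gc$ is not an algebraic integer.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:rescale}. For integer $\lambda$, use Example~\ref{ex}(b) with all weights $1$ and the star graph having one vertex of colour $+$ and $\lambda$ vertices of colour $-$. If a module has finitely many vertices, then (T1) says that the index is an eigenvalue of the integer matrix $\big(\dim_{\Cpx}F(\overline XX)_{ij}\big)$.
\end{proof}

\begin{thm}\label{thm:field}
Let $K\subset\Reals$ be a countable field, let $Q$ be a II$_1$--factor, and let
\[
P=\freeprod_{s\in K,\ s>0}(Q_s)^{*\infty}.
\]
Every standard lattice whose even weights lie in $K$ is the standard invariant of a subfactor $N\subset P$ with $N\cong P$. If $Q=Q^\circ$, no other lattice occurs in $P$. In that case the set of finite indices of subfactors of $P$, and the set of finite indices of its irreducible subfactors, are both equal to $K\cap\mathcal J$.
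\end{thm}

\begin{proof}
Suppose the even weights of $\Gc$ lie in $K$, and take the regular module with $o=+$. Its weights in colour $-$ also lie in $K$, since $d(V)=d(VX)$. For each positive $s\in K$, take infinitely many copies of this module with the weights multiplied by $s$. In the direct sum, the weights of each colour run through the positive elements of $K$, each infinitely often. Theorem~\ref{thm:rescale} gives the required subfactor.

If $Q=Q^\circ$ and $\Gc$ occurs in $P$, then $\Cc_+(\Gc)$ has a weighted module with weights $\beta_i\in K$ and finitely many nonzero entries in each row. By (T1), $d(Z)\beta_i$ is a finite sum of weights, so $d(Z)\in K$. In particular the index $d(\overline XX)$ lies in $K$. Finally, for $\lambda\in\mathcal J$ the lattice $\Gc_\lambda$ is irreducible, and its even weights are integer polynomials in $\lambda$.
\end{proof}

For the last two theorems we need factors with prescribed fundamental groups. Popa and Vaes~\cite[Theorem 1.1]{PV} attach to each ergodic measure $\nu$ on $\Reals$ a factor $L^\infty(\Omega)\rtimes\Fb_\infty$, coming from a free ergodic probability measure preserving action, whose fundamental group is $\exp(H_\nu)$. Here $H_\nu$ is the group of translations preserving $\nu$. These factors are freely rigid, and they belong to Popa's class $\mathcal{HT}$. Lebesgue measure gives $H_\nu=\Reals$.

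\begin{thm}\label{thm:sharp}
\textup{(A)} If $Q$ is freely rigid, then $Q^{*\infty}$ realizes all standard lattices if and only if $\Fc(Q)=\Reals_+^*$.

\textup{(B)} There is a II$_1$--factor $Q$ with $\Fc(Q)=\Reals_+^*$ such that, for every finite $n$, the subfactors of $Q^{*n}$ and of $Q^{*n}*L(\Fb_\infty)$ have only finitely many indices below $4$.
\end{thm}

\begin{proof}
(A) Sufficiency is Dykema's theorem. Conversely, for $0<r<1$, the system of Jones' locally trivial subfactor of index $r^{-1}+(1-r)^{-1}$ contains an invertible even bimodule of right dimension $(1-r)/r$. So $\Fc(Q^{*\infty})=\Reals_+^*$, and Corollary~\ref{cor:fund} applies.

(B) Take a Popa--Vaes factor $Q$ with $\Fc(Q)=\Reals_+^*$. The class $\mathcal{HT}$ is closed under rescaling, and irreducible finite index subfactors of its members have integer index~\cite[\S7]{P06a}. So the statistical dimension $\delta(H)$ of a finite index $Q$--$Q$ bimodule is a sum of square roots of positive integers. Only finitely many such sums are less than $4$.

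Let $\Gc$ be the standard invariant of a subfactor of index $\lambda<4$ in one of the two factors. Then $\Gc$ has finite depth. Let $F$ be the representation of $\Cc_+(\Gc)$ on $n$ copies of $Q$ given by Proposition~\ref{prop:nec}. Since $\delta$ is additive and multiplicative, the $n\times n$ matrices $\Delta(Z)=\big(\delta(F(Z)_{ij})\big)$ represent the fusion ring. Put $Y=\overline XX$ and $\Theta=\sum d(Z)Z$, where the sum is over the irreducibles. Then $Y\Theta=\lambda\Theta$. The matrix $\Delta(\Theta)$ is nonnegative with positive diagonal, so $\Delta(\Theta)(1,\ldots,1)^t$ is a strictly positive eigenvector of $\Delta(Y)$ with eigenvalue $\lambda$. As $\Delta(Y)$ is symmetric and nonnegative, its norm is $\lambda$, and its entries are less than $4$. This leaves finitely many possibilities for $\Delta(Y)$, and hence for $\lambda$.
\end{proof}

The weighted modules of $\Gc_\lambda$, for $\lambda>4$, come in a one--parameter family. We use the parameter to place all their weights in a small group.

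\begin{lem}\label{lem:groups}
Let $S\subset[1,\infty)$ be countable. There are groups $\Gamma_1,\Gamma_2,\Gamma_3\subset\Reals_+^*$, each the fundamental group of a freely rigid factor, such that
\begin{itemize}
\item[(i)] $\Gamma_1\cap\Gamma_2\cap\Gamma_3=\{1\}$, and $\Gamma_r\cap S\subset\{1\}$ for each $r$;
\item[(ii)] for each $r$ and each $q\in(0,1)$, there is $b\in[1,2]$ such that
\[
w_n(q,b):=\frac{q^n+bq^{-n}}{1+b}\in\Gamma_r\qquad\text{for all }n\in\Ints.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\langle x\rangle$ be the distance from $x$ to $\Ints$. Suppose that $m=(m_k)$ is a sequence of positive integers with $m_k\mid m_{k+1}$ and $\sum m_k/m_{k+1}<\infty$. Then
\[
H(m)=\Big\{x\in\Reals\ \Big|\ \sum_k\langle m_kx\rangle<\infty\Big\}
\]
is of the form $H_\nu$. This is a case of a formula of Aaronson and Nadkarni~\cite[Theorem 4.1]{AN}, recalled in~\cite[\S2]{PV}: take the $a_k$ there to be the successive ratios of $m$, and $b_k=\lfloor a_k/3\rfloor$. Dilating $\nu$ shows that $\alpha H(m)$ is also of this form for every $\alpha>0$. Since $\cos(2\pi m_kx)\to1$ on $H(m)$, the Riemann--Lebesgue lemma shows that $H(m)$ is a null set.

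Put $f_n(q,b)=\log w_n(q,b)$. Then
\[
\partial_bf_n=\frac1{q^{2n}+b}-\frac1{1+b}.
\]
These functions of $b$ are bounded by $1$ on $[1,2]$. For $n\ne0$ they are linearly independent, as one sees from their poles.

We claim that for $k\ge2$ and $0<\ell\le1$ there is a number $\mu(k,\ell)$ with the following property. If $\mu\ge\mu(k,\ell)$ and $q\in[1/k,1-1/k]$, then every interval $J\subset[1,2]$ of length $\ell$ contains a point $b$ with
\begin{equation}\label{eq:approx}
\langle\mu f_n(q,b)\rangle<2^{-k}\qquad(0<|n|\le k).
\end{equation}
Otherwise there are counterexamples $(\mu_h,q_h,J_h)$ with $\mu_h\to\infty$ and $q_h\to q$. For integers $c_n$ that are not all zero, the functions $\phi_h=\sum_nc_nf_n(q_h,\cdot)$ converge in $C^2[1,2]$ to a function whose derivative has finitely many zeros. Integration by parts away from these zeros gives $\int_{J_h}e^{2\pi i\mu_h\phi_h}\to0$. By Weyl's criterion, the image of normalized Lebesgue measure on $J_h$ under $(\mu_hf_n(q_h,\cdot))_{0<|n|\le k}$ tends to Haar measure on $(\Reals/\Ints)^{2k}$. So \eqref{eq:approx} has a solution in $J_h$ for large $h$, which is a contradiction.

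Starting from $\ell_2=1$, choose integers $m_k$ and numbers $\ell_{k+1}$ recursively, for $k\ge2$, so that
\[
m_k\ge2\mu(k,\ell_k),\qquad
\ell_{k+1}=\min\Big(\ell_k,\frac{2^{-k}}{m_k+1}\Big),
\]
and so that $m_{k+1}=m_k+z_km_k(m_k+1)$ with an integer $z_k\ge2^k$. Then both $m$ and $m'=(m_k+1)$ satisfy the divisibility and summability conditions above. Also $H(m)\cap H(m')\subset\Ints$, because $\langle x\rangle\le\langle m_kx\rangle+\langle m'_kx\rangle$. Put
\[
\Gamma_1=\exp(\alpha H(m)),\quad\Gamma_2=\exp(\alpha H(m')),\quad\Gamma_3=\exp(\alpha'H(m)),
\]
with $\alpha,\alpha'\in[1,2]$. Since $H(m)$ and $H(m')$ are null, almost every $\alpha$ gives $\Gamma_r\cap S\subset\{1\}$ for $r=1,2$. Fix such an $\alpha$. Almost every $\alpha'$ then gives $\Gamma_3\cap S\subset\{1\}$ and $\alpha\Ints\cap\alpha'H(m)=\{0\}$. This proves (i).

Each $\Gamma_r$ has the form $\{e^x\mid\sum_k\langle\mu_kx\rangle<\infty\}$, with $\mu_k\in[m_k/2,m_k+1]$. Given $q$, choose $k_0$ with $q\in[1/k_0,1-1/k_0]$ and a closed interval $J_{k_0}\subset[1,2]$ of length $\ell_{k_0}$. Given $J_k$, take a closed subinterval $J_{k+1}$ of length $\ell_{k+1}$ containing a solution of~\eqref{eq:approx} for $\mu=\mu_k$. As $|\partial_bf_n|\le1$, we have $\langle\mu_kf_n\rangle\le2^{1-k}$ throughout $J_{k+1}$ for $|n|\le k$. The point $b\in\bigcap_kJ_k$ satisfies (ii).
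\end{proof}

\begin{thm}\label{thm:trivial}
There is a II$_1$--factor $P$ with separable predual and $\Fc(P)=\{1\}$ that has an irreducible subfactor with standard invariant $\Gc_\lambda$ for every $\lambda\in\mathcal J$. It can be chosen to realize, in addition, any given countable family of extremal standard lattices.
\end{thm}

\begin{proof}
Add the lattices $\Gc_\lambda$ with $\lambda\le4$ to the given family. Let $S\subset[1,\infty)$ be the multiplicative semigroup generated by the even weights of its members. Then $S$ is countable and contains $1$. Take the groups $\Gamma_r$ of Lemma~\ref{lem:groups} and freely rigid factors $Q^r$ with $\Fc(Q^r)=\Gamma_r$, using the same factor if two of the groups coincide. Define
\[
P=\freeprod_{r=1}^3\ \freeprod_{s\in S}\big((Q^r)_{1/s}\big)^{*\infty}.
\]

Let $\Gc$ belong to the family. For each $r$ and each $s\in S$, take infinitely many copies of the regular module of $\Cc_+(\Gc)$, multiply the weights by $s$, and tensor with $Q^r$. For each $r$, the weights $s\,d(V)$ run through $S$, each infinitely often. Proposition~\ref{prop:suff} and (S2) show that $\Gc$ occurs in $P$.

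Now let $\lambda=(q+q^{-1})^2$ with $0<q<1$. For each $r$, take the numbers $w_n\in\Gamma_r$ of Lemma~\ref{lem:groups}. They satisfy $w_{n-1}+w_{n+1}=\lambda^{1/2}w_n$. So \eqref{eq:graph} holds on the graph $\Ints$, with $\beta_n=w_n$ for even $n$ and $\alpha_n=\lambda^{1/2}w_n$ for odd $n$. This gives a weighted module of $\Cc_+(\Gc_\lambda)$ with weights in $\Gamma_r$. Use it in place of the regular module in the preceding paragraph. Since $(Q^r)_{1/(sw_n)}\cong(Q^r)_{1/s}$, the resulting free product is again $P$.

Finally, let $t\in\Fc(P)$ and fix $r$. By Corollary~\ref{cor:fund}, $Q^r\cong(Q^{r'})_{t/s}$ for some $r'$ and some $s\in S$. Rescaling does not change the fundamental group, so $Q^{r'}=Q^r$ and $t/s\in\Gamma_r$. Applying this to $t^{-1}$ gives $s'\in S$ with $t^{-1}/s'\in\Gamma_r$. Then $ss'\in\Gamma_r\cap S=\{1\}$. Since $s,s'\ge1$, we get $s=1$. Thus $t\in\Gamma_1\cap\Gamma_2\cap\Gamma_3=\{1\}$.
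\end{proof}

\end{document}
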